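# A short proof that standard double bubbles are stable under surface diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcke and Gößwein proved that standard double bubbles are Lyapunov stable under surface diffusion in every dimension, and that nearby solutions converge to standard double bubbles. We give a short proof. The second variation of area is an explicit sum of squares, and it follows that the distance to the family of standard double bubbles halves in a fixed time. The only PDE result we quote is the classical linear Schauder theorem. The proof covers unequal surface tensions and gives exponential convergence in $C^{4+\alpha}$.

## 1. Introduction

Let $n\ge1$, and let $\gamma_1,\gamma_2,\gamma_3>0$ satisfy the strict triangle inequalities. Following Garcke and Novick-Cohen [8], three hypersurfaces in $\mathbb R^{n+1}$ with a common boundary move by *surface diffusion* if $V_i=-\Delta H_i$ on each of them and

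$$
\sum_i\gamma_i\nu_i=0,\qquad \sum_i\gamma_iH_i=0,\qquad \partial_{\nu_1}H_1=\partial_{\nu_2}H_2=\partial_{\nu_3}H_3 \tag{1}
$$

on the common boundary. Here $V_i$ is the velocity along the unit normal $N_i$, $H_i=-\operatorname{div}N_i$, and $\nu_i$ is the outer conormal. The first condition is Young's law. It fixes the three angles, which lie in $(0,\pi)$.

A *standard double bubble* consists of three spherical caps, one possibly flat, that meet at these angles along a round $(n-1)$-sphere. Equal tensions $\gamma_i$ give the usual double bubble with $120^\circ$ angles.

### Previous results

Abels, Arab and Garcke [2] proved dynamical stability in the plane for equal tensions. They used their extension [1] of the generalized principle of linearized stability of Prüss, Simonett and Zacher [12].

Garcke and Gößwein [7] proved Lyapunov stability in $C^{4+\alpha}$ and convergence in all dimensions. Their theorem gives no rate, and their computations are for equal tensions. To my knowledge, theirs is the only previous proof in all dimensions. It uses:

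- a Łojasiewicz–Simon inequality, which requires analyticity and Fredholm arguments;
- higher regularity for the nonlinear flow;
- a second parametrization of clusters, and a parametrization of the volume constraint;
- the double bubble theorem [9, 13].

On the static side, the double bubble theorem implies that the second variation is nonnegative; Lawlor [10] extended that theorem to unequal tensions. For equal tensions, Di Matteo [5] showed by Fourier expansion and ODE analysis that the only degeneracy comes from rigid motions. Milman and Xu [11] proved nonnegativity for standard multi-bubbles with $n\ge2$ by a conjugated Brascamp–Lieb inequality. The preprint [15] gives a sharp quantitative double bubble inequality. We use none of these results.

### What is new

Our proof needs none of the four ingredients listed above. Its main new step is Proposition 2: two explicit identities give both the sign and the null space of the second variation, for all dimensions, volumes and tensions. The conclusion, Theorem 1, is also stronger than that of [7]. It has a linear stability bound and an exponential rate, and it allows unequal tensions.

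The overall strategy is linearized stability near a manifold of equilibria, as in [1, 2, 12]. Instead of quoting an abstract principle, we run a short iteration in the style of Allard and Almgren [3]. The existence of the flow, first proved in [6], is obtained along the way.

## 2. Setting and statement

### The reference bubble

Fix a standard double bubble $\Gamma=(\Gamma_1,\Gamma_2,\Gamma_3)$. After a similarity and a rescaling of time, its junction is $\Sigma=S^{n-1}\times\{0\}$. Put $e=e_{n+1}$.

Each cap is determined by an angle $\phi_i\in(-\pi,\pi)$. Write $\kappa_i=\sin\phi_i$ and $c_i=\cos\phi_i$. Dropping the index, the cap consists of the points $x=r(s)\omega+z(s)e$, where $\omega\in\Sigma$ and

$$
r=\frac{\sin\kappa s}{\kappa},\qquad z=\frac{\cos\kappa s-c}{\kappa},\qquad 0\le s\le \frac{\phi}{\kappa}.
$$

For $\phi=0$ this means $r=s\in[0,1]$ and $z=0$. The variable $s$ is the distance from the pole of the cap, and a prime on a function of $s$ denotes $\partial_s$.

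We orient the caps as in [7], by $N_i=\kappa_ix+c_ie$. At $\omega\in\Sigma$,

$$
N_i=\kappa_i\omega+c_ie,\qquad \nu_i=c_i\omega-\kappa_ie .
$$

Since $\sin(\phi_i-\phi_j)\ne0$ for $i\neq j$, Young's law says that $\kappa=(\kappa_i)$ and $c=(c_i)$ form a basis of the plane

$$
\Pi=\Big\{a\in\mathbb R^3:\sum_i\gamma_ia_i=0\Big\}.
$$

A function $u$ on $\Gamma$ is a triple of functions $u_i$ on $\Gamma_i$, so it takes values in $\mathbb R^3$ on $\Sigma$. We regard vectors in $\mathbb R^3$ as functions that are constant on each sheet. Write

$$
\int_\Gamma u=\sum_i\gamma_i\int_{\Gamma_i}u_i,\qquad \int_{\partial\Gamma}u=\sum_i\gamma_i\int_\Sigma u_i,\qquad \mathbf 1=(1,1,1).
$$

For $n=1$, $\Sigma$ carries counting measure. We will often use that

$$
\int_{\partial\Gamma}uv=0\quad\text{if } u\in\Pi \text{ and } v\in\mathbb R\mathbf 1\text{ at each point of }\Sigma. \tag{2}
$$

### Height functions

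We use the framework of [6, 7]. Fix $\alpha\in(0,1)$ and let

$$
X=\{u\in C^{4+\alpha}(\Gamma):u|_\Sigma\in\Pi\},\qquad 
\mathbb X_T=\{u\in C^{4+\alpha,1+\alpha/4}(\Gamma\times[0,T]):u|_\Sigma\in\Pi\},
$$

with the usual norms $\|\cdot\|$ and $\|\cdot\|_T$. We identify $X$ with the time-independent functions in $\mathbb X_T$.

Let $\tau_i$ be a smooth tangent field on $\Gamma_i$, supported near $\Sigma$ and equal to $\nu_i$ on $\Sigma$. Let $\mathrm{pr}$ be the nearest-point projection to $\Sigma$. Let $\mathcal T$ be a $3\times3$ matrix with $\mathcal T\kappa=c$ and $\mathcal Tc=-\kappa$, and put

$$
Y_i[u]=u_iN_i+\big((\mathcal Tu|_\Sigma)_i\circ \mathrm{pr}\big)\,\tau_i .
$$

The condition on $\mathcal T$ says exactly that the three vectors $Y_i[u]$ agree on $\Sigma$ whenever $u|_\Sigma\in\Pi$. Hence, for small $\rho\in X$, the maps $\Phi_i^\rho=\mathrm{id}+Y_i[\rho]$ parametrize an embedded cluster $\Gamma^\rho$. A superscript $\rho$ marks its geometric quantities, pulled back to $\Gamma$.

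The normal velocity is $M(\rho)\partial_t\rho$, where $(M(\rho)u)_i=Y_i[u]\cdot N_i^\rho$. Since $M(0)$ is the identity, $M(\rho)$ is invertible for small $\rho$. The flow becomes

$$
\partial_t\rho=K(\rho):=-M(\rho)^{-1}\Delta^\rho H^\rho\ \text{ on }\Gamma,\qquad G(\rho)=0\ \text{ on }\Sigma,\qquad \rho(0)=\rho_0 . \tag{3}
$$

The five components of $G(\rho)$ encode (1). With $i=1,2$, they are

$$
N_i^\rho\cdot N_{i+1}^\rho-N_i\cdot N_{i+1},\qquad \sum_j\gamma_jH_j^\rho,\qquad \partial_{\nu_i^\rho}H_i^\rho-\partial_{\nu_{i+1}^\rho}H_{i+1}^\rho .
$$

Call $\rho_0\in X$ *admissible* if $G(\rho_0)=0$ and $K(\rho_0)|_\Sigma\in\Pi$. These are the compatibility conditions assumed in [7]. They are necessary: every time slice of a solution in $\mathbb X_T$ is admissible, because $\partial_t\rho|_\Sigma\in\Pi$.

**Theorem 1.** *There are $\delta_0,C,\sigma>0$ with the following property. For every admissible $\rho_0$ with $\|\rho_0\|\le\delta_0$, problem (3) has a unique solution on $[0,\infty)$ that lies in $\mathbb X_T$ for all $T$. There is $\rho_\infty\in X$ such that $\Gamma^{\rho_\infty}$ is a standard double bubble and*

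$$
\|\rho(t)\|\le C\|\rho_0\|,\qquad \|\rho(t)-\rho_\infty\|\le C\exp(-\sigma t)\,\|\rho_0\|\qquad\text{for all }t\ge0 .
$$

This contains the main theorem of [7] (Theorems 1.1 and 9.1 of the arXiv version).

### Linearization

Let $J=\Delta+n\kappa^2$. Since $H$ is constant on each sheet, the standard variation formulas in the direction $Y=Y[u]$ read

$$
\dot H=Ju,\qquad \dot N=-\nabla u+\kappa Y^\top .
$$

For the same reason, the variations of $\Delta H$ and $\partial_\nu H$ are $\Delta Ju$ and $\partial_\nu Ju$.

On $\Sigma$ we have $\kappa_i\nu_i=c_iN_i-e$, so $\dot N_i\cdot\nu_i=-(\partial_\nu-c_i)u_i-Y\cdot e$. Also $\nu_i\cdot N_j=\sin(\phi_j-\phi_i)$. Hence the variation of $N_i\cdot N_j$ is

$$
\sin(\phi_j-\phi_i)\,\big[(\partial_\nu-c_j)u_j-(\partial_\nu-c_i)u_i\big].
$$

Thus $DK(0)=-\Delta J$. With $B=DG(0)$, the condition $Bu=0$ means

$$
(\partial_\nu-c)u\in\mathbb R\mathbf 1,\qquad Ju\in\Pi,\qquad \partial_\nu Ju\in\mathbb R\mathbf 1\qquad\text{on }\Sigma. \tag{4}
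$$

We write the first two equations of (3) as $\mathcal L\rho=\mathcal R(\rho)$, where

$$
\mathcal Lu=(\partial_tu+\Delta Ju,\ Bu),\qquad \mathcal R(u)=\big(K(u)+\Delta Ju,\ Bu-G(u)\big).
$$

These maps take values in the space $\mathbb Y_T$ of pairs $(f,g)$ defined as follows. The function $f$ lies in $C^{\alpha,\alpha/4}(\Gamma\times[0,T])$. A component of $g$ belonging to a boundary operator of order $k$ lies in $C^{4+\alpha-k,(4+\alpha-k)/4}(\Sigma\times[0,T])$. We also denote the norm of $\mathbb Y_T$ by $\|\cdot\|_T$.

Parabolic Hölder spaces are Banach algebras. The maps $K$ and $G$ are built from bounded linear maps, products, reciprocals and square roots of positive functions, and the Neumann series for $M^{-1}$. So $\mathcal R$ is smooth near $0\in\mathbb X_T$, with $\mathcal R(0)=0$ and $D\mathcal R(0)=0$. For small $u,v\in\mathbb X_T$ it follows that

$$
\|\mathcal R(u)-\mathcal R(v)\|_T\le C\big(\|u\|_T+\|v\|_T\big)\|u-v\|_T . \tag{5}
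$$

## 3. The second variation is a sum of squares

Define

$$
Q(u,v)=\int_\Gamma\big(\nabla u\cdot\nabla v-n\kappa^2uv\big)-\int_{\partial\Gamma}c\,uv,\qquad Q(u)=Q(u,u).
$$

By (2) and (4),

$$
Q(u,v)=-\int_\Gamma v\,Ju\qquad\text{if }u,v\in X\text{ and }Bu=0. \tag{6}
$$

Call $u$ *volume preserving* if $\int_{\Gamma_i}u_i$ is independent of $i$. Put $p=(1+|x|^2)/2$ and

$$
\mathcal N=\Big\{\lambda r'+a\,p+\sum_{j=1}^n b^jx_j\ :\ \lambda\in\mathbb R,\ \ a,b^1,\dots,b^n\in\Pi\Big\}\subset X .
$$

**Proposition 2.** *If $u\in X$ is volume preserving, then $Q(u)\ge0$, with equality only if $u\in\mathcal N$.*

The weight $p$ is a conformally flattening potential in the sense of Milman and Xu [11], whose work suggested its use here.

*Proof.* On each cap,

$$
r'=\kappa z+c,\qquad z'=-\kappa r,\qquad r''=-\kappa^2r,\qquad r'^2+\kappa^2r^2=1,\qquad p'=cr .
$$

On $\Sigma$ we have $r=p=1$ and $r'=p'=c$. The function $\kappa^2p+cr'$ has derivative zero and equals $1$ on $\Sigma$, so it is identically $1$. Using $\operatorname{div}(g\,\partial_s)=g'+(n-1)gr'/r$, we obtain

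$$
Jr=\frac{n-1}{r},\qquad Jp=n,\qquad \Big(\frac{r'}p\Big)'=-\frac r{p^2}. \tag{7}
$$

For any positive function $q$, the classical ground state identity is

$$
|\nabla v|^2-n\kappa^2v^2=q^2\Big|\nabla\frac vq\Big|^2-\frac{Jq}{q}v^2+\operatorname{div}\Big(v^2\frac{\nabla q}{q}\Big).
$$

If $\partial_\nu q=cq$ on $\Sigma$, integration gives

$$
Q(v)=\int_\Gamma \Big(q^2\Big|\nabla\frac vq\Big|^2-\frac{Jq}{q}\,v^2\Big) . \tag{8}
$$

This applies to $q=p$. It also applies to $q=r$ if $v$ vanishes at the poles, since the vector field $v^2\nabla r/r$ is then $O(r)$.

Let $\bar u$ be the average of $u$ under the group $O(n)$ fixing the axis, and let $v=u-\bar u$. The form $Q$ is $O(n)$-invariant, so $Q(u)=Q(v)+Q(\bar u)$. Both $v$ and $\bar u$ take values in $\Pi$ on $\Sigma$. We treat them separately.

*The nonradial part.* The function $v$ vanishes at the poles and has mean zero on each sphere $\{s=\text{const}\}$. By (7) and (8) with $q=r$,

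$$
Q(v)=\int_\Gamma \Big[r^2\Big(\partial_s\frac vr\Big)^2+\frac{|\nabla_\omega v|^2-(n-1)v^2}{r^2}\Big]. \tag{9}
$$

By the Poincaré inequality on $S^{n-1}$, the second term has nonnegative integral over each such sphere, with equality only if $v$ is linear in $\omega$. For $n=1$ this term vanishes, and $v$ is automatically linear in $\omega=\pm1$.

Hence $Q(v)\ge0$, and equality forces $v_i=\sum_{j\le n} b_i^jx_j$ with constants $b_i^j$. Since $v|_\Sigma\in\Pi$, each $b^j$ lies in $\Pi$, so $v\in\mathcal N$.

*The radial part.* Put $f=\bar u/p$. By (7) and (8) with $q=p$,

$$
Q(\bar u)=\int_\Gamma \big(p^2f'^2-npf^2\big).
$$

On each cap define the bounded function

$$
h(s)=\frac n{r(s)^{n}}\int_0^s\bar u\,r^{n-1}\,ds,\qquad\text{so that}\qquad \operatorname{div}(hr\,\partial_s)=nr'h+rh'=n\bar u .
$$

On $\Sigma$ we have $h_i=\frac n{|\Sigma|}\int_{\Gamma_i}u_i$. Since $u$ is volume preserving, this is the same number $h_0$ for all three caps. Using (7), we compute

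$$
\operatorname{div}(f\,hr\,\partial_s)=f'hr+npf^2,
$$

$$
\operatorname{div}\Big(\frac{r'h}{p}\,hr\,\partial_s\Big)=-\frac{r^2h^2}{p^2}+\frac{nr'^2h^2+2rr'hh'}{p}=-\frac{r^2h^2}{p^2}+npf^2-\frac{r^2h'^2}{np}.
$$

Subtracting twice the first identity from the second and rearranging gives

$$
p^2f'^2-npf^2=\Big(pf'+\frac{rh}p\Big)^2+\frac{r^2h'^2}{np}+\operatorname{div}\Big(\frac{r'h-2\bar u}{p}\,hr\,\partial_s\Big).
$$

The vector field is $O(r)$ at the poles. Its flux through $\Sigma$ is $\int_{\partial\Gamma}(ch_0-2\bar u)h_0$. This vanishes by (2), because $c$ and $\bar u|_\Sigma$ lie in $\Pi$. Therefore

$$
Q(\bar u)=\int_\Gamma\Big[\Big(pf'+\frac{rh}p\Big)^2+\frac{r^2h'^2}{np}\Big]\ \ge\ 0. \tag{10}
$$

Equality forces $h\equiv h_0$, that is, $\bar u=h_0r'\in\mathcal N$. ∎

## 4. The nearby standard double bubbles

**Lemma 3.** *There is a smooth map $E$ from a neighbourhood of $0$ in $\mathcal N$ to $X$, with $E(0)=0$ and $DE(0)\xi=\xi$, such that each $\Gamma^{E(\xi)}$ is a standard double bubble and each $E(\xi)$ is a stationary solution of (3). Moreover, $\mathcal L\xi=0$ and $\nabla J\xi=0$ for all $\xi\in\mathcal N$.*

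*Proof.* For $\theta=(y,m,R,\beta)\in\mathbb R^{n+1}\times S^n\times(0,\infty)\times\mathbb R$ near $\theta_0=(0,e,1,0)$, put

$$
F_i^\theta(x)=\sin(\phi_i+\beta)\,\frac{|x-y|^2-R^2}{2R}+\cos(\phi_i+\beta)\;m\cdot(x-y).
$$

Since $\kappa,c\in\Pi$, we have $\sum_i\gamma_iF_i^\theta\equiv0$.

The zero set of $F_i^\theta$ is a sphere or a hyperplane. It has unit normal $\nabla F_i^\theta$ and mean curvature $-n\sin(\phi_i+\beta)/R$. The three zero sets meet in the round sphere

$$
\Sigma^\theta=\{|x-y|=R,\ m\cdot(x-y)=0\}.
$$

Along $\Sigma^\theta$ their normals make the same angles as those of $\Gamma$, and $\sum_i\gamma_iH_i=0$.

The maps $\Phi_i^\rho$ agree on $\Sigma$, and $\sum_i\gamma_iF_i^\theta=0$. So the smooth map

$$
(\theta,\rho)\longmapsto \big(F_i^\theta\circ\Phi_i^\rho\big)_{i=1,2,3}
$$

takes values in $X$. It vanishes at $(\theta_0,0)$, and its $\rho$-derivative there is the identity, because $\nabla F_i^{\theta_0}=N_i$. The implicit function theorem gives a smooth family of zeros $\rho=\rho^\theta\in X$.

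For $\rho=\rho^\theta$, the map $\Phi_i^\rho$ embeds the disc $\Gamma_i$ in $\{F_i^\theta=0\}$. It embeds $\Sigma$ into $\Sigma^\theta$, hence onto it. Its image is therefore a cap bounded by $\Sigma^\theta$. So $\Gamma^{\rho^\theta}$ is a standard double bubble and is stationary.

At $\theta_0$ we have $\partial_\theta\rho^\theta=-\partial_\theta F^\theta|_\Gamma$. The derivatives of $F^\theta|_\Gamma$ with respect to $y_j$, $m_j$ (for $j\le n$), $y_{n+1}$, $R$ and $\beta$ are, in this order,

$$
-\kappa x_j,\qquad cx_j,\qquad -r',\qquad -\kappa p,\qquad cp-r' .
$$

They form a basis of $\mathcal N$, since $\kappa,c$ is a basis of $\Pi$ and $r'/p$ is nonconstant. A linear change of local coordinates in $\theta$ now gives $E$.

For the last assertion, differentiate at $\xi=0$ the stationary equations for $E(\xi)$ and the equation $\nabla H^{E(\xi)}=0$. ∎

## 5. The linear flow

We quote the following classical result.

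**Schauder theorem** (Solonnikov [14, Theorem 4.9]). *Consider a linear fourth-order Petrovskii-parabolic system with smooth coefficients on a smooth bounded domain, for $0\le t\le T$. Suppose its boundary operators have orders $k_j\le3$ and satisfy the complementing (Lopatinskii–Shapiro) condition. Take a right-hand side in $C^{\alpha,\alpha/4}$, boundary data in $C^{4+\alpha-k_j,(4+\alpha-k_j)/4}$ and initial data in $C^{4+\alpha}$. Assume that the boundary conditions, and the time derivatives of those of order zero, hold at $t=0$. Then there is a unique solution in $C^{4+\alpha,1+\alpha/4}$, and its norm is at most a constant times the norm of the data.*

**Lemma 4.** *Let $u_0\in X$ and $(f,g)\in\mathbb Y_T$ be compatible, meaning that $g(0)=Bu_0$ and $f(0)-\Delta Ju_0\in\Pi$ on $\Sigma$. Then there is a unique $u\in\mathbb X_T$ with $\mathcal Lu=(f,g)$ and $u(0)=u_0$. There is $C_T\ge1$ such that*

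$$
\|u\|_T\le C_T\big(\|u(0)\|+\|\mathcal Lu\|_T\big)\qquad\text{for all }u\in\mathbb X_T. \tag{11}
$$

*Proof.* Use the polar coordinates $(s,\omega)$, with $s$ rescaled, to identify each cap with the unit ball. We obtain a diagonal parabolic system with six boundary conditions, namely $\sum_i\gamma_iu_i=0$ and $Bu=g$. It remains to check the complementing condition.

At $\Sigma$, the principal part of $\Delta$ is $\partial_s^2+\Delta_\Sigma$ on all three sheets. Let $\eta\in\mathbb R^{n-1}$ and $\operatorname{Re}\lambda\ge0$, with $(\eta,\lambda)\ne0$. We must show that an exponentially decaying solution $v:[0,\infty)\to\mathbb C^3$ of

$$
w=v''-|\eta|^2v,\qquad \lambda v+w''-|\eta|^2w=0,\qquad v(0),w(0)\in\Pi\otimes\mathbb C,\qquad v'(0),w'(0)\in\mathbb C\mathbf 1
$$

is zero. Pair the second equation with $v$ in the $\gamma$-weighted $L^2$ product and integrate by parts twice. The boundary terms vanish as in (2), leaving $\lambda\|v\|_{L^2}^2+\|w\|_{L^2}^2=0$. Taking real parts gives $w=0$. Pairing the first equation with $v$ then gives $\|v'\|_{L^2}^2+|\eta|^2\|v\|_{L^2}^2=0$, so $v=0$. ∎

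Consider the closed subspace

$$
X_0=\{u\in X: Bu=0,\ \Delta Ju|_\Sigma\in\Pi\}.
$$

For $u_0\in X_0$, Lemma 4 gives a global solution of $\mathcal Lu=0$ with $u(0)=u_0$. Every time slice of a solution of $\mathcal Lu=0$ lies in $X_0$. So $Su_0=u(1)$ defines a bounded operator on $X_0$. By Lemma 3, $\mathcal N\subset X_0$, and $S$ fixes $\mathcal N$ pointwise.

**Lemma 5.** *There are numbers $\varepsilon_k\to0$ such that $\operatorname{dist}_X(S^ku_0,\mathcal N)\le\varepsilon_k\|u_0\|$ for all $u_0\in X_0$.*

*Proof.* We show that the operator induced by $S$ on $X_0/\mathcal N$ is compact and strictly decreases a positive definite quadratic form.

*Compactness.* Since $\mathcal L(tu)=(u,0)$, estimate (11) gives

$$
\|Su_0\|\le C_1\|u\|_{C^{\alpha,\alpha/4}(\Gamma\times[0,1])}.
$$

The map $u_0\mapsto u\in\mathbb X_1$ is bounded, and $\mathbb X_1$ embeds compactly in $C^{\alpha,\alpha/4}$. Hence $S$ is compact.

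*The form.* Let $Z$ be the space of volume preserving elements of $X_0$. It is invariant under the flow, because $\frac d{dt}\int_{\Gamma_i}u_i=-\int_\Sigma\partial_\nu Ju_i$ is independent of $i$ by (4).

If $a\in\Pi$ and $ap\in Z$, then the $a_i$ all have the same sign, so $a=0$. Since $Z$ has codimension at most two, the plane $\{ap:a\in\Pi\}\subset\mathcal N$ is a complement of $Z$. Hence

$$
X_0/\mathcal N\cong Z/(Z\cap\mathcal N).
$$

For $u\in Z$ we have the implications

$$
Q(u)=0\ \Longrightarrow\ u\in\mathcal N\ \Longrightarrow\ \nabla Ju=0\ \Longrightarrow\ Q(u)=0. \tag{12}
$$

The first is Proposition 2 and the second is Lemma 3. For the third, $Ju$ is a constant vector in $\Pi$, so (6) gives $Q(u)=-\big(\sum_i\gamma_iJu_i\big)\int_{\Gamma_1}u_1=0$. Since $Q\ge0$ on $Z$, it induces a positive definite form on $Z/(Z\cap\mathcal N)$.

*Strict decrease.* Let $\mathcal Lu=0$ and $w=Ju$. By (6),

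$$
Q(u(t_2))-Q(u(t_1))=-\int_\Gamma\big(u(t_2)-u(t_1)\big)\big(w(t_2)+w(t_1)\big).
$$

Dividing by $t_2-t_1$, passing to the limit, and using (2) and (4), we get

$$
\frac d{dt}Q(u)=2\int_\Gamma w\,\Delta w=-2\int_\Gamma|\nabla w|^2 .
$$

If $u_0\in Z\setminus\mathcal N$, this is negative at $t=0$ by (12). Hence $Q(Su_0)<Q(u_0)$.

Apply this to the real and imaginary parts of an eigenvector. It shows that every complex eigenvalue of the induced operator on $X_0/\mathcal N$ has modulus less than $1$. That operator is compact, so its spectral radius is less than $1$, and its powers tend to zero in norm. ∎

Next we allow an error term in the equation.

**Lemma 6.** *There are $T,C>0$ such that*

$$
\operatorname{dist}_X(v(T),\mathcal N)\le\tfrac14\|v(0)\|+C\|\mathcal Lv\|_T\qquad\text{for all }v\in\mathbb X_T .
$$

*Proof.* Choose an integer $T\ge2$ with $\varepsilon_{T-1}C_1\le\frac14$. Let $y\in\mathbb X_T$ solve

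$$
\mathcal Ly=\min(t,1)\,\mathcal Lv,\qquad y(0)=0 .
$$

These data vanish at $t=0$, so they are compatible, and $\|y\|_T\le C\|\mathcal Lv\|_T$.

The function $u=v-y$ satisfies $\mathcal Lu=0$ for $t\ge1$. Hence $u(1)\in X_0$ and $v(T)=S^{T-1}u(1)+y(T)$. Applying (11) to $v$ on $[0,1]$ gives

$$
\|u(1)\|\le C_1\|v(0)\|+C\|\mathcal Lv\|_T .
$$

Now apply Lemma 5. ∎

## 6. Proof of Theorem 1

Fix $T$ as in Lemma 6. Constants below may depend on $T$, but not on $\delta$.

**Lemma 7.** *There are $\delta,A>0$ with the following property. Let $\rho_0$ be admissible and $\xi\in\mathcal N$, with $\|\rho_0\|,\|\xi\|\le\delta$. Put $d=\|\rho_0-E(\xi)\|$. Then (3) has a solution $\rho\in\mathbb X_T$, and there is $\zeta\in\mathcal N$ such that*

$$
\|\rho-E(\xi)\|_T\le Ad,\qquad \|\zeta\|\le Ad,\qquad \|\rho(T)-E(\xi+\zeta)\|\le \tfrac12d .
$$

*Proof.* Consider the set

$$
\mathcal D=\{u\in\mathbb X_T: u(0)=\rho_0,\ \|u\|_T\le2C_T\|\rho_0\|\}.
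$$

It is closed and contains $\rho_0$. For $u\in\mathcal D$, the data $(f,g)=\mathcal R(u)$ are compatible with $\rho_0$. Indeed, admissibility gives

$$
g(0)=B\rho_0-G(\rho_0)=B\rho_0,\qquad f(0)-\Delta J\rho_0=K(\rho_0)\in\Pi\quad\text{on }\Sigma .
$$

So Lemma 4 gives $\hat u$ with $\mathcal L\hat u=\mathcal R(u)$ and $\hat u(0)=\rho_0$. By (5) and (11), the map $u\mapsto\hat u$ is a contraction of $\mathcal D$ into itself when $\delta$ is small. Its fixed point $\rho$ solves (3), and $\|\rho\|_T\le2C_T\delta$.

Put $v=\rho-E(\xi)$. Since $E(\xi)$ is stationary, $\mathcal Lv=\mathcal R(\rho)-\mathcal R(E(\xi))$. By (5), $\|\mathcal Lv\|_T\le C\delta\|v\|_T$. For small $\delta$, estimate (11) then gives

$$
\|v\|_T\le2C_Td,\qquad \|\mathcal Lv\|_T\le C\delta d .
$$

By Lemma 6 there is $\zeta\in\mathcal N$ with $\|v(T)-\zeta\|\le(\frac14+C\delta)d$. In particular $\|\zeta\|\le Cd$, and $d\le C\delta$. Since $E$ is smooth and $DE(0)$ is the inclusion,

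$$
\|E(\xi+\zeta)-E(\xi)-\zeta\|\le C\big(\|\xi\|+\|\zeta\|\big)\|\zeta\|\le C\delta d .
$$

Therefore $\|\rho(T)-E(\xi+\zeta)\|\le(\frac14+C\delta)d$, which is at most $\frac12d$ for small $\delta$. ∎

**Global existence and convergence.** Shrink $\delta$ so that $E$ is $2$-Lipschitz on the $\delta$-ball of $\mathcal N$. Let $d_0=\|\rho_0\|\le\delta/(1+4A)$ and $\xi_0=0$.

We apply Lemma 7 successively on the intervals $[kT,(k+1)T]$. This produces the solution and points $\xi_k\in\mathcal N$ with

$$
\|\rho(kT)-E(\xi_k)\|\le2^{-k}d_0,\qquad \|\xi_{k+1}-\xi_k\|\le A2^{-k}d_0 .
$$

The lemma applies at step $k$ because $\rho(kT)$ is admissible and the earlier steps give

$$
\|\xi_k\|\le2Ad_0\le\delta,\qquad \|\rho(kT)\|\le d_0+2\|\xi_k\|\le\delta .
$$

Both $\rho$ and $\partial_t\rho=K(\rho)$ match at the times $kT$. So the pieces form a global solution with the stated regularity.

The points $\xi_k$ converge to some $\xi_\infty$, with $\|\xi_k-\xi_\infty\|\le2A2^{-k}d_0$. Put $\rho_\infty=E(\xi_\infty)$. By Lemma 3, $\Gamma^{\rho_\infty}$ is a standard double bubble. For $t\in[kT,(k+1)T]$,

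$$
\|\rho(t)-\rho_\infty\|\le\|\rho(t)-E(\xi_k)\|+2\|\xi_k-\xi_\infty\|\le5A\,2^{-k}d_0 .
$$

Since $\|\rho_\infty\|\le4Ad_0$, both estimates of Theorem 1 follow, with $\sigma=(\log2)/T$.

**Uniqueness.** This is known from [6]; we include the usual argument. Suppose another solution $\tilde\rho$ of the same regularity agrees with $\rho$ at time $t_0$. Then $v=\tilde\rho-\rho$ and $\partial_tv$ vanish at $t_0$.

Work on $[t_0,t_0+\epsilon]$ with the exponent $\alpha/2$ in place of $\alpha$. In this weaker norm, $\rho$ is bounded by $Cd_0$, and by interpolation $v$ tends to zero as $\epsilon\to0$. The constants in (5) and (11) stay bounded as $\epsilon\to0$. For (5) this holds because the product estimates are uniform. For (11), extend the data constantly in time.

For small $d_0$ and $\epsilon$, these two estimates bound the norm of $v$ by half of itself. So $v=0$ on $[t_0,t_0+\epsilon]$, and by continuation $\tilde\rho=\rho$. This proves Theorem 1. ∎
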